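\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\LARGE Levi-flat real hypersurfaces\\[4pt] with positive normal bundle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem stated by Brinkschulte asserts that a smooth compact Levi-flat real hypersurface in a complex manifold of dimension $n\geq 3$ never has a normal bundle that is positive along the leaves. We give a counterexample for every $n\geq 3$. We then prove the assertion for all hypersurfaces whose Levi foliation is not transversely affine. The proof is short, takes place on the hypersurface alone, and leads to the known result for compact K\"ahler manifolds.
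\end{abstract}

\section{Introduction}

Let $M$ be a smooth ($\mathcal C^\infty$) real hypersurface in a complex manifold $X$ of dimension $n$. One says that $M$ is Levi-flat when it is foliated by complex hypersurfaces of $X$. We write $\F$ for this foliation, the Levi foliation. The normal bundle $N^{1,0}_M=T^{1,0}X_{\mid M}/T^{1,0}M$ is holomorphic on each leaf. We call it {\it positive} if it has a smooth Hermitian metric whose curvature is positive along the leaves.

The main theorem of \cite{B1} is the following assertion.
\begin{itemize}
\item[$(*)$] {\it If $n\geq 3$, then no smooth compact Levi-flat real hypersurface in $X$ has positive normal bundle.}
\end{itemize}
We do not give a simpler proof of $(*)$ at full strength, because $(*)$ is false.

\begin{theorem}\label{example}
For every $n\geq 3$ there are a connected complex manifold $X$ of dimension $n$ and a compact connected real-analytic Levi-flat real hypersurface $M\subset X$ with positive normal bundle. One can choose $X$ to be K\"ahler. Alternatively, one can choose $X$ to be compact.
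\end{theorem}

In these examples $\F$ is {\it transversely affine}: it has a foliated atlas whose transverse coordinates are related by affine maps. Our second result says that every counterexample has this property.

\begin{theorem}\label{main}
Let $M$ be a smooth compact Levi-flat real hypersurface in any complex manifold of dimension $n\geq 3$. If its normal bundle is positive, then the Levi foliation is transversely affine and $H^1(M,\R)\neq 0$.
\end{theorem}

Thus $(*)$ holds, without any condition on $X$, once transversely affine foliations are excluded. The proof uses no compactification, no extension of sections and no embedding theorem. It applies equally to abstract compact Levi-flat $CR$ manifolds of hypersurface type and of real dimension at least $5$. We also recover the following known result.

\begin{corollary}\label{kaehler}
Assertion $(*)$ holds if $X$ is both compact and K\"ahler.
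\end{corollary}

The question goes back to the nonexistence of compact Levi-flat hypersurfaces in $\C\PP^n$, $n\geq 3$, due to Lins Neto \cite{LN} in the real-analytic case and to Siu \cite{S} in the smooth case. Brunella \cite{Br} isolated the role of the normal bundle and proved Corollary \ref{kaehler} when $M$ is invariant under a holomorphic foliation defined near $M$. For general smooth $M$ the corollary is due to Ohsawa \cite{O} and to Biard and Iordan \cite{BI}. None of these results is affected by Theorem \ref{example}. The theorem does disprove the conjecture of Ohsawa quoted in \cite{B1}, and the case $k=1$ of \cite[Corollary 1.2]{B2}.

The closest precedent for Theorem \ref{example} is in dimension two. Adachi and Biard \cite[\S 4]{AB} describe Levi-flat hyperbolic torus bundles in Inoue--Hirzebruch surfaces and check that their normal bundle is positive. We carry out the same construction with a totally real number field of degree $n$ in place of a quadratic one. The spaces involved are classical. As smooth manifolds our hypersurfaces are cross-sections of Hilbert modular cusps \cite{F,vdG}, which were used in contact geometry in \cite{MNW}. Higher-dimensional analogues of Inoue--Hirzebruch surfaces were built by Sankaran \cite{Sa}. To our knowledge, neither the conflict with $(*)$ nor Theorem \ref{main} has been noted before.

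The condition $n\geq 3$ is needed in Theorem \ref{main}. The hypersurface in a ruled surface given in \cite[Example 4.2]{Br} has positive normal bundle, and its Levi foliation is not transversely affine (see \cite{AB}).

\section{Sketch of the proofs}

Let $\HH$ be the upper half plane and write $y_j=\mathrm{Im}\,z_j$. The integers and the totally positive units of a totally real field act on $\HH^{n-1}\times\C$, and the quotient of $\HH^{n-1}\times\R$ is compact. These units have norm one, so the metric $(y_1\cdots y_{n-1})^2|dz_n|^2$ on the normal bundle is invariant. Its curvature is positive because $-\log y$ is strictly subharmonic. This gives Theorem \ref{example} (section 4). An explicit series then shows that the extension result on which \cite{B1} relies fails in these examples (section 5).

The obstruction to a transverse affine structure is a closed leafwise $1$-form with values in the conormal bundle. Under the hypotheses of Theorem \ref{main} this bundle is negative and the leaves have dimension at least two. The Akizuki--Nakano argument, integrated over $M$, therefore removes the obstruction in $L^2$ (section 6). The points where the resulting structure is not smooth form a closed union of leaves. If this set were nonempty, it would contain a loop with contracting holonomy, and invariance under a contraction forces smoothness (section 7). The affine structure comes with a closed $1$-form on $M$, to which Brunella's argument applies when $X$ is compact K\"ahler (section 8).

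\section{Preliminaries}

Put $m=n-1$. A {\it foliated chart} $(z,t)$ identifies an open subset of $M$ with the product of a ball in $\C^m$ and an interval, so that the plaques $\{t=\mathrm{const}\}$ are open subsets of leaves and $z$ is holomorphic on them. We write $d_b=\pa_b+\opa_b$ for differentiation along the leaves and keep $d$ for the full exterior derivative.

The $CR$ function $t$ has a local smooth extension $w$ to $X$ with $\opa w$ vanishing to infinite order on $M$. Along $M$, the form $\pa w$ is a leafwise holomorphic frame of the dual of $N^{1,0}_M$, and it restricts to $dt$ on $TM$. Hence $N^{1,0}_M=\C\otimes(TM/T\F)$, with $\pa/\pa t$ as a leafwise holomorphic frame. A Hermitian metric is described by the local weights $\varphi$ defined by $|\pa/\pa t|=e^{-\varphi}$. In a second chart $(\tilde z,\tilde t)$, the coordinate $\tilde t$ is locally a function of $t$, and
\begin{equation}\label{change}
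\tilde\varphi=\varphi+\log|d\tilde t/dt|.
\end{equation}
The curvature along the leaves is $2i\pa_b\opa_b\varphi$. So positivity means that $\varphi$ is strictly plurisubharmonic on the plaques.

Assume now that $M$ is compact and that the curvature is positive. Then $\omega=i\pa_b\opa_b\varphi$ is a K\"ahler metric on every leaf. Let $E$ be the dual of $N^{1,0}_M$. Its frames $dt$ differ by real factors that are locally constant on leaves, so $\pa_b$, $\opa_b$ and complex conjugation act on leafwise forms with values in $E$. We denote by $L^2_{p,q}$ the space of such forms of bidegree $(p,q)$ with finite norm
$$\Vert v\otimes dt\Vert^2=\int_M |v|^2_\omega\,e^{\varphi}\,dV_\omega\,|dt|.$$
By (\ref{change}) the integrand is independent of the chart. Let $\opa_b^*$ be the formal adjoint of $\opa_b$. All operators act on $L^2_{p,q}$ in the sense of distributions.

We shall need one estimate:
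\begin{equation}\label{AN}
(m-p-q)\Vert v\Vert^2\leq\Vert\opa_b v\Vert^2+\Vert\opa_b^*v\Vert^2
\end{equation}
for every $v\in L^2_{p,q}$ such that $\opa_bv$ and $\opa_b^*v$ are in $L^2$. This is the Akizuki--Nakano inequality. For earlier $L^2$ theory on compact Levi-flat manifolds, see \cite{OS,HM}.

To verify (\ref{AN}), put $D=\pa_b+\pa_b\varphi\wedge$, which is globally defined by (\ref{change}). On a plaque, $D+\opa_b$ is the Chern connection of the trivial line bundle with metric $e^{\varphi}$, whose curvature is $-\omega$. By Fubini's theorem, the formal adjoints of $D$ and $\opa_b$ on $M$ agree with those computed on the plaques. The Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S 1]{D} is local, and on $(p,q)$-forms it reads
$$\opa_b\opa_b^*+\opa_b^*\opa_b-(DD^*+D^*D)=[-\omega\wedge\cdot\,,\Lambda_\omega]=m-p-q.$$
Pairing with $v$ and integrating over $M$ gives (\ref{AN}) for smooth $v$. The general case follows from Friedrichs' lemma \cite[Chapter VIII, \S 3]{D}: on a compact manifold, smooth sections are dense for the graph norm in the maximal $L^2$ domain of a first order operator with smooth coefficients. We apply it to the operator $(\opa_b,\opa_b^*)$.

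\section{Construction of the examples}

In this section we prove Theorem \ref{example}. Let $K$ be a totally real number field of degree $n$. For $n=3$ one may take $\Q(\cos\frac{2\pi}{7})$. In general, take the subfield of degree $n$ of the cyclic field $\Q(\cos\frac{2\pi}{p})$, where $p\equiv1 \bmod 2n$ is prime.

We regard $K$ as a subset of $\R^n$ by means of its $n$ real embeddings, and we multiply vectors coordinatewise. The ring of integers $\Lambda$ is a lattice in $\R^n$. By Dirichlet's unit theorem, the group $U$ of units with all coordinates positive is discrete and cocompact in
$$A=\{a\in(0,\infty)^n\mid a_1\cdots a_n=1\}\simeq\R^{m}.$$
Let $G$ be the group of maps $z\mapsto az+b$ with $a\in A$ and $b\in\R^n$. It acts holomorphically on $\HH^m\times\C$. Since $U\Lambda=\Lambda$, the maps with $a\in U$ and $b\in\Lambda$ form a subgroup $\Gamma$. Set
$$X=\Gamma\backslash(\HH^m\times\C),\qquad M=\Gamma\backslash(\HH^m\times\R).$$

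\begin{proposition}\label{construction}
$X$ is a connected complex manifold of dimension $n$, and $M$ is a compact connected real-analytic Levi-flat real hypersurface in $X$ with positive normal bundle.
\end{proposition}

{\it Proof.} The subgroup $\Gamma$ is discrete in $G$. It is also cocompact. Indeed, left multiplication by $(u,\lambda)\in\Gamma$ sends $(a,b)$ to $(ua,ub+\lambda)$, and we can choose first $u$ and then $\lambda$ so that both entries lie in fixed compact sets. The map
$$G\times\R\longrightarrow\HH^m\times\C,\qquad ((a,b),r)\longmapsto b+i(a_1,\ldots,a_m,a_nr)$$
is a diffeomorphism. It carries left multiplication on $G$ to the action of $G$, and $r$ to the invariant function
$$\rho=y_1\cdots y_n.$$
So $\Gamma$ acts freely and properly discontinuously, and $X$ is a complex manifold diffeomorphic to $(\Gamma\backslash G)\times\R$. The hypersurface $M=\{\rho=0\}\simeq\Gamma\backslash G$ is compact and connected. Locally it is given by $\mathrm{Im}\,z_n=0$, so it is real-analytic and Levi-flat. Its leaves are the images of the sets $\HH^m\times\{t\}$, $t\in\R$.

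The normal bundle of $\HH^m\times\R$ has the holomorphic frame $\pa/\pa z_n$. We give it the metric
$$(y_1\cdots y_m)^2\,|dz_n|^2.$$
Pulling back by $z\mapsto az+b$ multiplies this expression by $(a_1\cdots a_m)^2a_n^2=1$. The metric therefore descends to $N^{1,0}_M$. Its weight is $\varphi=-\sum_{j\leq m}\log y_j$, and its curvature along the leaves is
$$2i\pa_b\opa_b\varphi=\sum_{j=1}^m\frac{i\,dz_j\wedge d\ol z_j}{2y_j^2}>0.$$
\hfill$\square$\\

This already disproves $(*)$. Note that $\Gamma$ acts affinely on the transverse coordinate $t=\mathrm{Re}\,z_n$.\\

{\it End of the proof of Theorem \ref{example}.} The action of $G$ changes $\varphi$ by constants, so $i\pa\opa(\varphi+\rho^2)$ is a closed real $(1,1)$-form on $X$. At points of $M$ it equals
$$\sum_{j=1}^m\frac{i\,dz_j\wedge d\ol z_j}{4y_j^2}+\frac{(y_1\cdots y_m)^2}{2}\,i\,dz_n\wedge d\ol z_n.$$
Hence a connected neighborhood of $M$ in $X$ is K\"ahler.

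To obtain a compact ambient manifold we use the classical completion of a Hilbert modular cusp \cite{F}, \cite[Chapter II]{vdG}. If $\mathfrak a$ is a fractional ideal of $K$, then $(\mathfrak a\rtimes U)\backslash\HH^n$ becomes a normal complex space after adding one point, which has the sets $\{y_1\cdots y_n>c\}$ as a basis of punctured neighborhoods.

The part $\{\rho>0\}$ of $X$ is such a cusp, with $\mathfrak a=\Lambda$. Since $K$ is dense in $\R^n$, there is $\xi\in K$ with signs $(+,\ldots,+,-)$. The map $z\mapsto\xi z$ identifies $\{\rho<0\}$ with the cusp for $\mathfrak a=\xi\Lambda$. Adding the two points $\rho=\pm\infty$ thus makes $X$ a compact normal complex space. Hironaka's resolution of these two singular points yields a compact connected complex manifold containing $X$. \hfill$\square$

\section{$CR$ sections without holomorphic extension}

The argument of \cite{B1} depends on its Proposition 7.2. That proposition claims that, for large $\ell$, every $CR$ section of $(N^{1,0}_M)^\ell$ of class $\mathcal C^4$ extends holomorphically to a neighborhood of $M$. In particular every such section would be smooth. For the hypersurfaces of section 4 this fails for all $\ell\geq5$.

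\begin{proposition}\label{series}
Let $M$ be as in Proposition \ref{construction} and let $\ell\geq2$. Then $(N^{1,0}_M)^\ell$ has a $CR$ section of class $\mathcal C^{\ell-1}$ that is not of class $\mathcal C^\ell$.
\end{proposition}

{\it Proof.} For $z\in\HH^m\times\R$ put
$$F(z)=\sum_{u\in U}u_n^{-\ell}\,e^{2\pi i(u_1z_1+\cdots+u_nz_n)}.$$
Differentiate a term $k_j$ times in the $j$-th variable, with $k_n\leq\ell-1$. Since $u_n^{-1}=u_1\cdots u_m$, the modulus of the result is a constant multiple of
$$\prod_{j=1}^m u_j^{\ell-k_n+k_j}e^{-2\pi u_jy_j}.$$
On compact sets this is at most $C\prod_{j\leq m}e^{-|\log u_j|}$. The bound is summable, because $(\log u_1,\ldots,\log u_m)$ runs through a lattice in $\R^m$. So $F$ is of class $\mathcal C^{\ell-1}$ and holomorphic in $z_1,\ldots,z_m$.

For $b\in\Lambda$ the number $\sum u_jb_j$ is the trace of an algebraic integer, hence an integer. Reindexing the sum gives $F(az+b)=a_n^\ell F(z)$ for $(a,b)\in\Gamma$. Thus $F\,(\pa/\pa z_n)^{\otimes\ell}$ descends to a $CR$ section on $M$.

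On $\{y_1=\cdots=y_m=1\}$ the series is a Fourier series on the torus $\R^n/\Lambda$. If $F$ were of class $\mathcal C^\ell$, its $\ell$-th derivative in the last variable would have Fourier coefficients of modulus $(2\pi)^\ell e^{-2\pi(u_1+\cdots+u_m)}$, $u\in U$. A lattice meets every open orthant, so some $u\in U$ has $u_1,\ldots,u_m<1$. Along its powers these moduli tend to $(2\pi)^\ell$, against the Riemann--Lebesgue lemma. \hfill$\square$\\

{\it Remark.} The step in \cite{B1} that we cannot justify lies in the proof of Lemma 7.3 there. Forms on a shell of width about $1/j$ are extended by reflection, and the extension is claimed to satisfy a bound independent of $j$. A cut-off at this scale has derivatives of size $j$, which that bound does not account for. Our results do not depend on this remark.

\section{A vanishing result for the conormal bundle}

From now on $M$ is any smooth compact Levi-flat hypersurface with positive normal bundle, and $m=n-1\geq2$. The next proposition is the only step in the proof of Theorem \ref{main} that uses the dimension.

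\begin{proposition}\label{vanish}
Let $\beta$ be a leafwise $1$-form with values in $E$ which in each foliated chart has the form $d_bg\otimes dt$, with $g$ smooth and real. Then there is a real section $u\,dt\in L^2_{0,0}$ such that, in each chart, $g-u$ is almost everywhere equal to a function of $t$ alone.
\end{proposition}

{\it Proof.} We apply (\ref{AN}) twice, first in bidegree $(0,1)$ and then in bidegree $(1,0)$. In both cases its constant is $m-1\geq 1$.

The form $f=\beta^{0,1}$ lies in the closed subspace $\mathrm{Ker}\,\opa_b$ of $L^2_{0,1}$. Write a smooth $(0,1)$-form $v$ as $v_1+v_2$, with $v_1\in\mathrm{Ker}\,\opa_b$ and $v_2\perp\mathrm{Ker}\,\opa_b$. Then $v_2$ is orthogonal to $\opa_b$ of every smooth section, so $\opa_b^*v_2=0$. Applying (\ref{AN}) to $v_1$ gives
$$|\langle v,f\rangle|=|\langle v_1,f\rangle|\leq\Vert\opa_b^*v_1\Vert\,\Vert f\Vert=\Vert\opa_b^*v\Vert\,\Vert f\Vert.$$
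By the theorems of Hahn--Banach and Riesz there is $u\,dt\in L^2_{0,0}$ with $\opa_b(u\,dt)=f$.

In a chart, $a=g-u$ is locally square integrable and $\opa_ba=0$. So $a$ is holomorphic on almost every plaque, and Cauchy's estimates show that $\pa_ba$ is locally square integrable too. The global form
$$\beta^{1,0}-\pa_b(u\,dt)=\pa_ba\otimes dt$$
therefore belongs to $L^2_{1,0}$. It is $\opa_b$-closed, and $\opa_b^*$ annihilates it for reasons of degree. By (\ref{AN}) it is zero. Hence $d_ba=0$, which means that $a$ depends only on $t$. Since $g$ is real, we may replace $u$ by its real part. \hfill$\square$

\section{The transverse affine structure}

By (\ref{change}) the leafwise form $d_b\varphi$ is globally defined. We now extend it to a closed $1$-form on $M$.

\begin{proposition}\label{closed}
There is a smooth real $1$-form $\alpha$ on $M$ which in every foliated chart can be written as
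\begin{equation}\label{alpha}
\alpha=d\varphi+a(t)\,dt.
\end{equation}
In particular $d\alpha=0$.
\end{proposition}

{\it Proof.} Take a partition of unity $(\chi_\nu)$ subordinate to finitely many foliated charts with weights $\varphi_\nu$, and put $\alpha_0=\sum\chi_\nu\,d\varphi_\nu$. By (\ref{change}), in any foliated chart we have $\alpha_0=d\varphi+g\,dt$ with $g$ smooth and real. On the overlap of two charts,
$$g\,dt-\tilde g\,d\tilde t=d\log|d\tilde t/dt|.$$
The right-hand side is a section of $E$ annihilated by $d_b$. So the forms $d_bg\otimes dt$ define a global form $\beta$. Let $u\,dt$ be given by Proposition \ref{vanish}, and regard it as a $1$-form on $M$. Then $\alpha=\alpha_0-u\,dt$ satisfies (\ref{alpha}) in every foliated chart, with $a\in L^2_{\mathrm{loc}}$.

It remains to show that $\alpha$ is smooth. We use linearization at a contracting fixed point, a familiar device in one-dimensional rigidity (compare \cite{GT}). Let $S$ be the singular support of $\alpha$. It is closed, and by (\ref{alpha}) it is a union of leaves. Suppose that $S\neq\emptyset$. Lemma \ref{contraction} below gives a point $p\in S$ and a loop at $p$ in its leaf whose holonomy $\tau$ has derivative $\lambda\in(0,1)$ at $p$.

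By Sternberg's theorem \cite{St}, a smooth germ $(\R,0)\to(\R,0)$ with derivative in $(0,1)$ is smoothly conjugate to its linear part. So there is a foliated chart around $p$ with $t(p)=0$ and $\tau(t)=\lambda t$.

By (\ref{change}) and (\ref{alpha}), the coefficients in overlapping charts satisfy
$$a\,dt=\tilde a\,d\tilde t+d\log|d\tilde t/dt|.$$
The chain rule allows us to compose these relations along a chain of charts covering the loop. We get $a\,dt=\tau^*(a\,dt)+d\log\tau'$, that is, $a(t)=\lambda a(\lambda t)$ for almost every $t$ near $0$. For small $\varepsilon>0$ and all $k\geq1$ it follows that
$$\int_{|t|<\varepsilon}|a|\,dt=\int_{|t|<\lambda^k\varepsilon}|a|\,dt.$$
The right-hand side tends to zero as $k\to\infty$. Thus $\alpha=d\varphi$ near $p$, which contradicts $p\in S$. \hfill$\square$\\

The lemma just used is an analogue of the theorem of Bonatti, Langevin and Moussu \cite{BLM} on exceptional minimal sets in $\C\PP^n$. In our setting it has an elementary proof.

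\begin{lemma}\label{contraction}
Every nonempty closed union of leaves $S\subset M$ contains a leafwise loop whose holonomy has derivative in $(0,1)$ at the base point.
\end{lemma}

{\it Proof.} A leafwise loop in a covering of $M$ projects to a loop with the same holonomy. After passing to a double covering, we may therefore choose a smooth vector field $T$ whose class in $TM/T\F$ has length one. Then $|dt(T)|=e^{\varphi}$. Let $\Phi_s$ be the flow of $T$. For points $x,y$ in one chart, the equation
$$t(\Phi_s(x))=t(\Phi_{\tau_{xy}(s)}(y))$$
describes the holonomy $\tau_{xy}$ from the flow line through $x$ to the flow line through $y$. The implicit function theorem provides $\tau_{xy}$ in two situations.
\begin{itemize}
\item[(i)] If $x$ and $y$ lie in one plaque, then $\tau_{xy}$ is defined near $0$, with $\tau_{xy}(0)=0$ and $\tau_{xy}'(0)=e^{\varphi(x)-\varphi(y)}$.
\item[(ii)] If $x$ and $y$ tend to a point $q$, then $\tau_{xy}$ is defined on a fixed interval around $0$ and tends to the identity in $\mathcal C^1$.
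\end{itemize}

Being strictly plurisubharmonic, $\varphi$ has no maximum on a plaque. So for each $x=(z,t)$ there is $y=(z^*,t)$ with $\tau'_{xy}(0)<1$, and the same $z^*$ works for all points near $x$. By compactness of $M$ there are $\kappa<1$ and an interval $J=[-\delta,\delta]$ with the following property: each $x\in M$ has a successor $y$ in its leaf such that $\tau_{xy}$ is defined on $J$, fixes $0$, and satisfies $0<\tau_{xy}'\leq\kappa$ on $J$.

Start at $x_0\in S$, let $x_{k+1}$ be a successor of $x_k$, and let $q$ be the limit of a subsequence. Decrease $\delta$ so that (ii) holds on $J$. For $j<k$ the map
$$\sigma=\tau_{x_{k-1}x_k}\circ\cdots\circ\tau_{x_jx_{j+1}}$$
sends $J$ into $\kappa J$ and satisfies $0<\sigma'\leq\kappa$. Choose $j<k$ with $x_j$ and $x_k$ close enough to $q$. By (ii), $\tau=\tau_{x_kx_j}\circ\sigma$ then maps $J$ into its interior, with $0<\tau'<1$ on $J$. So the iterates $\tau^\nu(0)$ converge to a fixed point $s_*$.

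The points $\Phi_{\tau^\nu(0)}(x_j)$ all lie in the leaf of $x_0$, and $S$ is closed. Hence $p=\Phi_{s_*}(x_j)$ belongs to $S$. The germ of $\tau$ at $s_*$ is the holonomy of a leafwise loop at $p$. \hfill$\square$\\

{\it End of the proof of Theorem \ref{main}.} In each chart, replace $t$ by a coordinate $\tilde t$ with $d\tilde t/dt=\exp\int a\,dt$. By (\ref{change}) and (\ref{alpha}) we obtain an atlas in which $\alpha=d\varphi$ in every chart. For two charts of this atlas, (\ref{change}) shows that the derivative of the transverse coordinate change is locally constant. So $\F$ is transversely affine.

If $\alpha=df$ for a smooth real function $f$ on $M$, then $i\pa_b\opa_bf=\omega>0$. This is impossible at a maximum of $f$. Hence the class of $\alpha$ in $H^1(M,\R)$ is nonzero. \hfill$\square$

\section{Hypersurfaces in compact K\"ahler manifolds}

We finally deduce Corollary \ref{kaehler}. The argument is Brunella's \cite{Br}, with the closed form $\alpha$ in place of his holomorphic foliation near $M$. It starts from a convexity property found in \cite{Br,O}, of which we give a short proof.

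\begin{proposition}\label{convex}
If $X$ is compact, then $X\setminus M$ is strongly pseudoconvex: it has a smooth exhaustion function that is strictly plurisubharmonic outside a compact set.
\end{proposition}

{\it Proof.} Rescale a Hermitian metric on $X$ by a positive function so that it induces the given metric on $N^{1,0}_M$. Let $r$ be the distance to $M$. With $w$ as in section 3, $y=\mathrm{Im}\,w$ is a local defining function of $M$, so $r=e^{-\psi}|y|$ with $\psi$ smooth. On $M$ we have $e^\psi=|dy|$, which is a constant multiple of $|\pa w|=e^{\varphi}$. Hence $i\pa\opa\psi$ is positive on $T^{1,0}M=\mathrm{Ker}\,\pa y$. It follows that $i\pa\opa\psi+C\,i\pa y\wedge\opa y$ is positive definite near a given point of $M$ when $C$ is large. Now
$$i\pa\opa(-\log r)=i\pa\opa\psi+\frac{i\pa y\wedge\opa y}{y^2}-\frac{i\pa\opa y}{y},$$
and the last term tends to zero at $M$ because $\opa w$ vanishes there to infinite order. So $-\log r$ is strictly plurisubharmonic near $M$. Any smooth function on $X\setminus M$ that equals $-\log r$ near $M$ is an exhaustion as required. \hfill$\square$\\

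{\it Proof of Corollary \ref{kaehler}.} Suppose that $X$ is compact K\"ahler and that $M$ has positive normal bundle. The theorem of Grauert and Riemenschneider \cite{GR} states that $H^{n,q}(\Omega)=0$ for $q\geq1$ on a strongly pseudoconvex K\"ahler manifold $\Omega$ of dimension $n$. Since $n\geq3$, Proposition \ref{convex} and Serre duality give $H^{0,2}_c(X\setminus M)=0$.

Let $\pi$ be a smooth retraction of a tubular neighborhood onto $M$, and let $\alpha$ be as in Proposition \ref{closed}. The form $\pi^*\alpha$ is closed, so its $(0,1)$-part $\gamma$ is $\opa$-closed. On the leaves $\gamma$ restricts to $\opa_b\varphi$. Take a cut-off function $\chi$ supported in the tubular neighborhood and equal to $1$ near $M$. Then $\opa(\chi\gamma)$ has compact support in $X\setminus M$, so it equals $\opa\zeta$ for a smooth form $\zeta$ with compact support in $X\setminus M$.

By Hodge theory on $X$, the $\opa$-closed form $\chi\gamma-\zeta$ can be written as $\eta+\opa f$ with $\eta$ harmonic. As $X$ is K\"ahler, $\pa\eta=0$. Applying $\pa$ and restricting to the leaves gives $\pa_b\opa_bf=\pa_b\opa_b\varphi$. Thus $\mathrm{Re}\,f$ is strictly plurisubharmonic along the leaves, which is impossible at a point where it attains its maximum on $M$. \hfill$\square$

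\end{document}
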